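\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lv}{\boldsymbol\lambda}
\newcommand{\Lv}{\boldsymbol L}
\newcommand{\Rv}{\boldsymbol R}
\newcommand{\pv}{\boldsymbol\phi}
\newcommand{\lb}{\bar{\lambda}}
\newcommand{\F}{\mathfrak{F}}

\title{A short proof of the determinantal structure of conditional overlaps
for the complex Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akemann, Tribe, Tsareas and Zaboronski expressed the eigenvector overlaps of an
$N\times N$ complex Ginibre matrix, averaged with $k$ eigenvalues held fixed, as
determinants of an explicit kernel. Their derivation constructs bi-orthogonal
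polynomials and then reduces a triple sum to closed form by a long calculation.
We prove the same theorem, for diagonal and off-diagonal overlaps and for all
$k\leq N$, without either step. Gaussian integration turns the reproducing
property of the kernel into a first order differential equation with constant
coefficients. Its solution has three terms, and the normalisation of the overlaps
is read off from the top coefficient of this solution.
\end{abstract}

\section{Introduction and Motivation.}

Let $X$ be an $N\times N$ complex Ginibre matrix, so that its entries are
independent with density $\pi^{-1}e^{-|z|^2}$ with respect to Lebesgue measure
$d^2z$ on $\C$. Label its eigenvalues $\Lambda_1,\ldots,\Lambda_N$ in uniformly
random order. Their joint density at $\lv^{(N)}=(\lambda_1,\ldots,\lambda_N)$ is
\cite{ginibre}
\begin{equation}\label{law}
p_N(\lv^{(N)})=\frac{1}{Z_N}\,|\Delta(\lambda_1,\ldots,\lambda_N)|^2\,
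e^{-\sum_{j=1}^N|\lambda_j|^2},\qquad Z_N=\pi^N\prod_{j=1}^N j!,
\end{equation}
where $\Delta(\lambda_1,\ldots,\lambda_N)=\prod_{i>j}(\lambda_i-\lambda_j)$.
Choose left and right eigenvectors with
$\Lv_\alpha^\dagger X=\Lambda_\alpha\Lv_\alpha^\dagger$,
$X\Rv_\alpha=\Lambda_\alpha\Rv_\alpha$ and
$\Lv_\alpha^\dagger\Rv_\beta=\delta_{\alpha\beta}$. The overlaps
\begin{equation}\label{overlap}
O_{\alpha\beta}=(\Lv_\alpha^\dagger\Lv_\beta)(\Rv_\beta^\dagger\Rv_\alpha),
\qquad 1\leq\alpha,\beta\leq N,
\end{equation}
do not depend on this choice. They measure the sensitivity of the spectrum to
perturbations of $X$.

Chalker and Mehlig \cite{chalker1,chalker2} found the mean overlaps given the whole
spectrum. Walters and Starr \cite{walters} obtained the mean diagonal overlap given
one eigenvalue at finite $N$, and its distribution was later determined by Bourgade
and Dubach \cite{bourgade} and by Fyodorov \cite{fyodorov}. In \cite{attz}, Akemann,
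Tribe, Tsareas and Zaboronski conditioned on any number of eigenvalues. They showed
that the mean overlaps are then determinants, and they gave the kernel in closed
form. This is Theorem \ref{thm_main} below, from which their bulk and edge scaling
limits are derived.

The hard part of that theorem is the closed form. In \cite[Section 3.4]{attz} a
tri-diagonal moment matrix is factorised by solving a recursion, and the triangular
factors are inverted to give bi-orthogonal polynomials. The kernel then appears as a
triple sum. One summation is done by induction, and the other two by several pages
of algebra, whose last cancellations the authors describe as unexpected. They also
sketch a variant which treats the remaining double sum by contour integrals; see
also the thesis \cite{tsareas}. The survey \cite{attz2} follows the route through
the polynomials, and so do Noda's extensions to the induced Ginibre and induced
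spherical ensembles \cite{noda1,noda2}. We know of no earlier proof that avoids it.

Our purpose is to give such a proof. It rests on the classical fact that
multiplication by $\bar z$ acts on polynomials as $\partial_z$ under the Gaussian
measure \cite{bargmann}, and on the identity
\begin{equation}\label{key}
(\partial_y-\mu)\big[(y-\lambda)^2q\big]
=(y-\lambda)\Big(q+(\partial_y-\mu)\big[(y-\lambda)q\big]\Big),
\end{equation}
which is the product rule for a function $q(y)$. The large bracket on the right is
the action of $1+(\bar z-\mu)(z-\lambda)$, the factor by which the overlaps modify
the Gaussian weight. So, once the kernel is multiplied by $(y-\lambda)^2$, inverting
the moment matrix amounts to inverting $\partial_y-\mu$.

Differential equations for planar kernels are a well established tool, see
\cite{kanzieper,abk} for symplectic ensembles and \cite{bly} for Christoffel--Darboux
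identities. The closest instance is the work of Akemann, Byun and Noda \cite{abn} on
overlaps in the symplectic Ginibre ensemble. There the skew-orthogonal polynomials
are constructed first, and an equation for their kernel is then used to take scaling
limits. Noda \cite[Remark 4.2]{noda2} suggests looking for an identity of this kind
for the spherical overlap kernel. A first order operator also occurs in \cite{attz},
where it links the bulk limits of overlaps and of eigenvalue correlations, as a
consequence of the main theorem. In the present paper the differential equation comes
straight from the weight, and it replaces the polynomials.

Section \ref{results} states the theorem, together with a three-term form of its
kernel. Section \ref{proofs} contains the proofs: the standard reduction to a moment
matrix in \ref{sec_setup}, the three-term form in \ref{sec_lemma}, and the main new
step, the inversion of the moment matrix, in \ref{sec_kernel}. Section \ref{summary}
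lists some open questions. Like \cite{attz}, we start from the product formulae of
Chalker and Mehlig, whose derivation is recalled in Appendix \ref{appendix}. No result
of \cite{attz} is assumed.

\section{Statement and Discussion of Results.}\label{results}

For $\beta\in\{1,2\}$ and $\beta\leq k\leq N$, the conditional overlaps are
\begin{equation}\label{defD}
D_{1\beta}^{(N,k)}(\lv^{(k)})=\frac{N!}{(N-k)!}\int_{\C^{N-k}}
\E\big(O_{1\beta}\mid\lv^{(N)}\big)\,p_N(\lv^{(N)})\prod_{m=k+1}^N d^2\lambda_m .
\end{equation}
Thus $D_{1\beta}^{(N,k)}$ is the mean of $O_{1\beta}$ given
$\Lambda_1=\lambda_1,\ldots,\Lambda_k=\lambda_k$, multiplied by the $k$-point
correlation function of the eigenvalues. The formulae of \cite{chalker1,chalker2} read
\begin{align}
\E\big(O_{11}\mid\lv^{(N)}\big)&=\prod_{m=2}^N
\left(1+\frac{1}{|\lambda_1-\lambda_m|^2}\right),\label{cm11}\\
\E\big(O_{12}\mid\lv^{(N)}\big)&=-\frac{1}{|\lambda_1-\lambda_2|^2}\prod_{m=3}^N
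\left(1+\frac{1}{(\lambda_1-\lambda_m)(\lb_2-\lb_m)}\right).\label{cm12}
\end{align}

We keep the notation of \cite{attz}. For $n\geq0$, and with $e_{-1}=0$, put
\begin{equation}\label{defef}
e_n(x)=\sum_{j=0}^n\frac{x^j}{j!},\qquad f_n(x)=(n+1)e_n(x)-xe_{n-1}(x),
\end{equation}
\begin{align}
\F_n(x,y,z)={}&e_n(xy)e_n(xz)-e_n(xyz)e_n(x)\big(1-x(1-y)(1-z)\big)\nonumber\\
&+\frac{(1-y)(1-z)}{n!}\cdot\frac{(xyz)^{n+1}e_n(x)-x^{n+1}e_n(xyz)}{1-yz}.\label{defF}
\end{align}
The weight and the reduced kernel are the following functions of four independent
complex variables:
\begin{align}
\omega(x,y\mid\lambda,\mu)&=\frac1\pi\big(1+(x-\lambda)(y-\mu)\big)e^{-xy},\label{defomega}\\
\kappa^{(n)}(x,y\mid\lambda,\mu)&=
\frac{(n+1)\F_{n+1}\big(\lambda\mu,\frac x\mu,\frac y\lambda\big)
-\lambda\mu\,\F_n\big(\lambda\mu,\frac x\mu,\frac y\lambda\big)}
{(x-\mu)^2(y-\lambda)^2f_n(\lambda\mu)}.\label{defkappa}
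\end{align}
Removable singularities are always filled in by continuity, and an empty determinant
equals $1$.

\begin{thm}[Determinantal structure of conditional overlaps, \cite{attz}]\label{thm_main}
For $1\leq k\leq N$,
\begin{equation}\label{d11}
D_{11}^{(N,k)}(\lv^{(k)})=\frac{f_{N-1}(|\lambda_1|^2)}{\pi}\,e^{-|\lambda_1|^2}
\det_{2\leq i,j\leq k}\Big(K_{11}^{(N-1)}(\lambda_i,\lb_i,\lambda_j,\lb_j\mid\lambda_1,\lb_1)\Big),
\end{equation}
where
\begin{equation}\label{k11}
K_{11}^{(n)}(x,\bar x,y,\bar y\mid\lambda,\lb)
=\omega(x,\bar x\mid\lambda,\lb)\,\kappa^{(n)}(\bar x,y\mid\lambda,\lb).
\end{equation}
For $2\leq k\leq N$,
\begin{align}
D_{12}^{(N,k)}(\lv^{(k)})={}&-\frac{e^{-|\lambda_1|^2-|\lambda_2|^2}}{\pi^2}\,
f_{N-1}(\lambda_1\lb_2)\,\kappa^{(N-1)}(\lb_1,\lambda_2\mid\lambda_1,\lb_2)\nonumber\\
&\times\det_{3\leq i,j\leq k}\Big(K_{12}^{(N-1)}
(\lambda_i,\lb_i,\lambda_j,\lb_j\mid\lambda_1,\lb_1,\lambda_2,\lb_2)\Big),\label{d12}
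\end{align}
where
\begin{equation}\label{k12}
K_{12}^{(n)}(x,\bar x,y,\bar y\mid u,\bar u,v,\bar v)=
\frac{\omega(x,\bar x\mid u,\bar v)}{\kappa^{(n)}(\bar u,v\mid u,\bar v)}
\det\begin{pmatrix}
\kappa^{(n)}(\bar u,v\mid u,\bar v)&\kappa^{(n)}(\bar u,y\mid u,\bar v)\\
\kappa^{(n)}(\bar x,v\mid u,\bar v)&\kappa^{(n)}(\bar x,y\mid u,\bar v)
\end{pmatrix}.
\end{equation}
\end{thm}

From now on $n\geq1$, the parameters $\lambda,\mu\in\C$ need not be conjugate, and we
abbreviate
\[
t=\lambda\mu,\qquad w=(x-\mu)(y-\lambda),\qquad
\omega(z)=\omega(z,\bar z\mid\lambda,\mu),\qquad
\kappa(x,y)=\kappa^{(n)}(x,y\mid\lambda,\mu).
\]
Collecting terms in \eqref{defkappa} gives a shorter expression for the kernel.

\begin{lemma}[Three-term form of the kernel]\label{lem_three}
If $f_n(t)\neq0$, then
\begin{equation}\label{three}
w^2\kappa(x,y)=(w-1)\,e_n(xy)+A\,e_n(\mu y)+B\,\frac{y^{n+1}}{n!},
\end{equation}
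where $A=A(x)$ and $B=B(x)$ are the unique solution of
\begin{equation}\label{system}
e_n(t)\,A+\frac{\lambda^{n+1}}{n!}\,B=e_n(\lambda x),\qquad
\mu^{n+1}A-(n+1-t)\,B=x^{n+1}.
\end{equation}
\end{lemma}

Let $\pv(z)=(1,z,\ldots,z^{n-1})^T$, and let
\begin{equation}\label{defM}
M_n=\int_\C\pv(\bar z)\,\pv(z)^T\,\omega(z)\,d^2z
\end{equation}
be the $n\times n$ moment matrix of the weight. Its entries are polynomials in
$\lambda$ and $\mu$. The substance of Theorem \ref{thm_main} is the next statement.

\begin{prop}[Inverse and determinant of the moment matrix]\label{prop_M}
If $f_n(t)\neq0$, then $M_n$ is invertible, and
\begin{equation}\label{invdet}
\kappa(x,y)=\pv(y)^TM_n^{-1}\pv(x),\qquad\quad \det M_n=f_n(t)\prod_{j=1}^n j!.
\end{equation}
\end{prop}

\noindent
{\bf Remark.} The proof will be a direct check, but it also shows how to find
\eqref{three} without knowing the answer. By \eqref{key}, the reproducing property
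requires $S=w^2\kappa$ to satisfy
\[
(\partial_y-\mu)S=(x-\mu)\,w\,e^{xy}+O(y^n),\qquad y\to0.
\]
Without the error term, the general solution is $(w-1)e^{xy}+Ae^{\mu y}$. This fixes
the coefficients of $S$ up to $y^n$ in terms of $A$. Since $S$ has degree at most
$n+1$ in $y$, only one more constant $B$ remains. The equations \eqref{system} give
$S$ a double zero at $y=\lambda$, and $f_n(t)$ is their determinant, up to sign.

\section{Proofs}\label{proofs}

We shall use three immediate consequences of \eqref{defef}:
\begin{equation}\label{fid}
f_n(t)=(n+1-t)e_n(t)+\frac{t^{n+1}}{n!}=(n+1)e_{n+1}(t)-te_n(t)=f_{n-1}(t)+e_n(t).
\end{equation}
As $f_0=1$, the last one shows that $f_n(t)>0$ for $t\geq0$.

\subsection{General set-up. The determinantal structure.}\label{sec_setup}

Here we deduce Theorem \ref{thm_main} from Proposition \ref{prop_M}. This part is
classical. It is Dyson's integration argument \cite{mehta}, with the kernel written
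through the inverse moment matrix as in \cite{borodin}, and it parallels
\cite[Section 3.1]{attz}. We allow the two Vandermonde determinants to have different
fixed arguments, as in \cite{av}, so that both overlaps are covered at once.

Suppose that $f_n(t)\neq0$, and put $G_r=\det_{1\leq i,j\leq r}(\kappa(x_i,y_j))$ for
arbitrary $x_i,y_j\in\C$. By \eqref{defM} and \eqref{invdet},
\[
\int_\C\kappa(x,z)\kappa(\bar z,y)\,\omega(z)\,d^2z=\kappa(x,y),\qquad
\int_\C\kappa(\bar z,z)\,\omega(z)\,d^2z=n,
\]
and $\Delta(x_1,\ldots,x_n)\Delta(y_1,\ldots,y_n)=G_n\det M_n$. If
$(x_{r+1},y_{r+1})=(\bar z,z)$, expansion along the last row and column gives
\[
G_{r+1}=\kappa(\bar z,z)\,G_r-\sum_{i,j=1}^rC_{ij}\,\kappa(x_i,z)\kappa(\bar z,y_j),
\]
where $C_{ij}$ are the cofactors of $G_r$. Since
$\sum_{i,j}C_{ij}\kappa(x_i,y_j)=rG_r$, the integral of $G_{r+1}$ against $\omega(z)$
is $(n-r)G_r$. Repeating this step, we obtain for $0\leq r\leq n$
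\begin{multline}\label{dyson}
\frac{1}{(n-r)!}\int_{\C^{n-r}}
\Delta(x_1,\ldots,x_r,\bar z_{r+1},\ldots,\bar z_n)\,
\Delta(y_1,\ldots,y_r,z_{r+1},\ldots,z_n)\prod_{m=r+1}^n\omega(z_m)\,d^2z_m\\
=G_r\det M_n=G_r\,f_n(t)\prod_{j=1}^n j!.
\end{multline}

For $N=1$ both sides of \eqref{d11} equal $\pi^{-1}e^{-|\lambda_1|^2}$. For $N\geq2$
we take $n=N-1$ and $r=k-1$, and note that $(N!/Z_N)\prod_{j=1}^n j!=\pi^{-N}$.

\medskip\noindent
{\em The diagonal overlap.} Let $(\lambda,\mu)=(\lambda_1,\lb_1)$, so that
$f_n(t)>0$. The factors of $|\Delta|^2$ that contain $\lambda_1$ clear the
denominators in \eqref{cm11}:
\[
\E\big(O_{11}\mid\lv^{(N)}\big)\,p_N=\frac{e^{-|\lambda_1|^2}}{Z_N}\,
\Delta(\lb_2,\ldots,\lb_N)\,\Delta(\lambda_2,\ldots,\lambda_N)
\prod_{m=2}^N\pi\omega(\lambda_m).
\]
Hence \eqref{defD} and \eqref{dyson} give
\[
D_{11}^{(N,k)}=\frac{f_n(t)}{\pi}\,e^{-|\lambda_1|^2}
\det_{2\leq i,j\leq k}\big(\kappa(\lb_i,\lambda_j)\big)\prod_{m=2}^k\omega(\lambda_m),
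\]
which is \eqref{d11}.

\medskip\noindent
{\em The off-diagonal overlap.} Let $(\lambda,\mu)=(\lambda_1,\lb_2)$. Take the
factors containing $\lambda_1$ out of $\Delta$, and those containing $\lb_2$ out of
$\bar\Delta$. Their product is
$|\lambda_1-\lambda_2|^2\prod_{m\geq3}(\lambda_m-\lambda_1)(\lb_m-\lb_2)$, so
\eqref{cm12} becomes
\begin{equation}\label{integrand12}
\E\big(O_{12}\mid\lv^{(N)}\big)\,p_N=-\frac{e^{-|\lambda_1|^2-|\lambda_2|^2}}{Z_N}\,
\Delta(\lb_1,\lb_3,\ldots,\lb_N)\,\Delta(\lambda_2,\lambda_3,\ldots,\lambda_N)
\prod_{m=3}^N\pi\omega(\lambda_m).
\end{equation}
If $f_n(t)\neq0$, then \eqref{defD} and \eqref{dyson} give
\[
D_{12}^{(N,k)}=-\frac{f_n(t)}{\pi^2}\,e^{-|\lambda_1|^2-|\lambda_2|^2}
\det_{\substack{i=1,3,\ldots,k\\ j=2,3,\ldots,k}}\big(\kappa(\lb_i,\lambda_j)\big)
\prod_{m=3}^k\omega(\lambda_m).
\]
If also $\kappa(\lb_1,\lambda_2)\neq0$, use this corner entry to clear the first
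column. The determinant becomes
\[
\kappa(\lb_1,\lambda_2)\det_{3\leq i,j\leq k}\left(\kappa(\lb_i,\lambda_j)
-\frac{\kappa(\lb_i,\lambda_2)\,\kappa(\lb_1,\lambda_j)}{\kappa(\lb_1,\lambda_2)}\right),
\]
and we have \eqref{d12} with the kernel \eqref{k12}.

The excluded points are zeros of denominators in the statement, and they are removable
singularities of the right hand side of \eqref{d12}. Indeed, by \eqref{invdet} both
$f_n(t)$ and $f_n(t)\kappa(\lb_1,\lambda_2)$ are polynomials in
$\lambda_1,\lb_1,\lambda_2,\lb_2$. Neither vanishes at the origin, where $M_n$ is
diagonal. So \eqref{d12} has been proved on a dense set, and its left hand side is
continuous by \eqref{integrand12}.

\subsection{The proof of Lemma \ref{lem_three}}\label{sec_lemma}

By \eqref{fid}, the system \eqref{system} has determinant $-f_n(t)$. Cramer's rule gives
\begin{align}
f_n(t)A&=(n+1-t)e_n(\lambda x)+\frac{(\lambda x)^{n+1}}{n!}
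=(n+1)e_{n+1}(\lambda x)-te_n(\lambda x),\label{eqA}\\
f_n(t)B&=\mu^{n+1}e_n(\lambda x)-x^{n+1}e_n(t)
=\mu^{n+1}e_{n+1}(\lambda x)-x^{n+1}e_{n+1}(t).\label{eqB}
\end{align}
With $s=xy$, definition \eqref{defF} reads
\[
\F_n\Big(t,\frac x\mu,\frac y\lambda\Big)=e_n(\lambda x)e_n(\mu y)+(w-1)e_n(s)e_n(t)
+\frac{w}{n!}\cdot\frac{s^{n+1}e_n(t)-t^{n+1}e_n(s)}{t-s},
\]
which is a polynomial in $x,y,\lambda,\mu$. The last numerator does not change if
$e_n$ is replaced by $e_{n+1}$ in both places. Therefore the three terms contribute to
$(n+1)\F_{n+1}-t\F_n$, respectively,
\begin{gather*}
f_n(t)A\,e_n(\mu y)+\frac{(\mu y)^{n+1}}{n!}e_{n+1}(\lambda x),\\
(w-1)\Big(f_n(t)e_n(s)+\frac{s^{n+1}}{n!}e_{n+1}(t)\Big),\qquad\text{and}\qquad
-w\,\frac{s^{n+1}}{n!}e_{n+1}(t).
\end{gather*}
Here we used \eqref{eqA} for the first term and \eqref{fid} for the second. By
\eqref{eqB}, the sum of the three contributions is $f_n(t)$ times the right hand side
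of \eqref{three}. \qed

\subsection{The kernel for $N<\infty$. The proof of Proposition \ref{prop_M}}\label{sec_kernel}

{\em The differential equation.} Fix $x\neq\mu$, and let $S(y)$ be the right hand side
of \eqref{three}. Since $\partial_yw=x-\mu$ and
$(\partial_y-\mu)e_n(ay)=(a-\mu)e_n(ay)-a^{n+1}y^n/n!$ for any $a\in\C$,
\begin{equation}\label{ode}
(\partial_y-\mu)S=(x-\mu)\,w\,e_n(xy)
+\frac{y^n}{n!}\Big[(1-w)x^{n+1}-\mu^{n+1}A+(n+1-\mu y)B\Big].
\end{equation}
At $y=\lambda$ we have $w=0$. The first equation in \eqref{system} then says that
$S(\lambda)=0$. The second says that the square bracket vanishes at $y=\lambda$. Being
affine in $y$, the bracket is a constant multiple of $y-\lambda$. In particular,
\eqref{ode} gives $S'(\lambda)=0$. As $\deg S\leq n+1$, it follows that
\[
q(y):=\kappa(x,y)=S(y)/w^2
\]
is a polynomial of degree less than $n$. Divide \eqref{ode} by $(x-\mu)^2(y-\lambda)$
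and use \eqref{key}. For some $c$ independent of $y$,
\begin{equation}\label{odeq}
q+(\partial_y-\mu)\big[(y-\lambda)q\big]=e_n(xy)+cy^n.
\end{equation}

\medskip\noindent
{\em The inverse.} The monomials satisfy
$\pi^{-1}\int\bar z^jz^le^{-|z|^2}d^2z=j!\,\delta_{jl}$. Hence
$\pi^{-1}\int\bar z^jp(z)e^{-|z|^2}d^2z=p^{(j)}(0)$ for every polynomial $p$, and an
extra factor $\bar z$ produces one more derivative. Apply this to $q$ and to
$(z-\lambda)q$. By \eqref{odeq},
\[
\int_\C\bar z^j\,q(z)\,\omega(z)\,d^2z
=\partial_y^j\Big(q+(\partial_y-\mu)\big[(y-\lambda)q\big]\Big)\Big|_{y=0}=x^j,
\qquad0\leq j<n.
\]
In other words, $M_n$ maps the coefficient vector of $q$ to $\pv(x)$. The vectors
$\pv(x)$ with $x\neq\mu$ span $\C^n$. So $M_n$ is invertible and
$\kappa(x,y)=\pv(y)^TM_n^{-1}\pv(x)$, which extends to $x=\mu$ by continuity.

\medskip\noindent
{\em The determinant.} By the formula just proved, the coefficient of $x^{n+1}y^{n+1}$
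in $w^2\kappa(x,y)$ is the last diagonal entry of $M_n^{-1}$. This entry is
$\det M_{n-1}/\det M_n$, with $\det M_0=1$. Reading off the same coefficient from
\eqref{three} and \eqref{eqB}, and using \eqref{fid}, we find
\[
\frac{\det M_{n-1}}{\det M_n}=\frac{1}{n!}\left(1-\frac{e_n(t)}{f_n(t)}\right)
=\frac{f_{n-1}(t)}{n!\,f_n(t)}.
\]
If none of $f_1(t),\ldots,f_n(t)$ vanishes, these ratios telescope to
$\det M_n=f_n(t)\prod_{j=1}^nj!$. Both sides are polynomials in $\lambda$ and $\mu$,
so the equality holds for all $\lambda,\mu$. This proves Proposition \ref{prop_M}, and
with it Theorem \ref{thm_main}. \qed

\section{Summary and Open Problems}\label{summary}

We have obtained the finite-$N$ formulae of \cite{attz} for both conditional overlaps
by differentiating the three-term expression \eqref{three} once. The argument also
explains the shape of the answer. The double poles displayed in \eqref{defkappa} come
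from the integrating factor in \eqref{key}, the exponential polynomials are truncated
solutions of a constant coefficient equation, and $f_n$ is the determinant of the two
conditions that cancel the pole at $y=\lambda$.

We have treated only the complex Ginibre weight. It is natural to ask whether the same
approach shortens the calculations for the induced ensembles in \cite{noda1,noda2}.
A harder question concerns the symplectic Ginibre ensemble. There the kernel is
constructed in \cite{abn} for a real conditioning point, and a method that needs no
explicit polynomials might help to remove this restriction.

\appendix
\section{Appendix: The Product Formulae}\label{appendix}

For completeness we recall the argument of Chalker and Mehlig \cite{chalker2} for
\eqref{cm11} and \eqref{cm12}; see also \cite{bourgade}. It uses the Schur
decomposition of a Ginibre matrix \cite{mehta}: one can write $X=UTU^\dagger$ with $U$
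unitary and $T$ upper triangular, where $T_{mm}=\Lambda_m$ and the $T_{im}$, $i<m$, are
standard complex Gaussians, independent of each other and of the eigenvalues. The
overlaps of $X$ and $T$ coincide.

Fix distinct eigenvalues $\lambda_1,\ldots,\lambda_N$. The first two left eigenvectors
of $T$ are $\Lv_1^\dagger=(b_1,\ldots,b_N)$ and $\Lv_2^\dagger=(d_1,\ldots,d_N)$, where
$b_1=1$, $d_1=0$, $d_2=1$ and
\[
b_m=\frac{\sum_{i<m}b_iT_{im}}{\lambda_1-\lambda_m}\quad(m\geq2),\qquad
d_m=\frac{\sum_{i<m}d_iT_{im}}{\lambda_2-\lambda_m}\quad(m\geq3).
\]
The matching right eigenvectors are $\Rv_1=(1,0,\ldots,0)^T$ and
$\Rv_2=(-b_2,1,0,\ldots,0)^T$. Thus $O_{11}=\sum_m|b_m|^2$ and
$O_{12}=-\bar b_2\sum_mb_m\bar d_m$. Given the first $m-1$ columns of $T$, the means of
$|b_m|^2$ for $m\geq2$, and of $b_m\bar d_m$ for $m\geq3$, are
\[
\frac{\sum_{i<m}|b_i|^2}{|\lambda_1-\lambda_m|^2}\qquad\text{and}\qquad
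\frac{\sum_{i<m}b_i\bar d_i}{(\lambda_1-\lambda_m)(\lb_2-\lb_m)}.
\]
So averaging over the columns $m=N,N-1,\ldots$ in turn removes the last term of each
sum and produces the $m$-th factor of \eqref{cm11} or \eqref{cm12}. What remains at the
end is $|b_1|^2=1$ for $O_{11}$, and $-\E|b_2|^2=-|\lambda_1-\lambda_2|^{-2}$ for
$O_{12}$.

\begin{thebibliography}{99}

\bibitem{abk} G. Akemann, S.-S. Byun and N.-G. Kang,
Scaling limits of planar symplectic ensembles,
{\em SIGMA} {\bf 18} (2022), 007.

\bibitem{abn} G. Akemann, S.-S. Byun and K. Noda,
Pfaffian structure of the eigenvector overlap for the symplectic Ginibre ensemble,
arXiv:2407.17935.

\bibitem{attz} G. Akemann, R. Tribe, A. Tsareas and O. Zaboronski,
On the determinantal structure of conditional overlaps for the complex Ginibre ensemble,
{\em Random Matrices Theory Appl.} {\bf 9} (2020), 2050015; arXiv:1903.09016.

\bibitem{attz2} G. Akemann, R. Tribe, A. Tsareas and O. Zaboronski,
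Determinantal structure and bulk universality of conditional overlaps in the complex
Ginibre ensemble, arXiv:1912.09339.

\bibitem{av} G. Akemann and G. Vernizzi,
Characteristic polynomials of complex random matrix models,
{\em Nucl. Phys. B} {\bf 660} (2003), 532--556.

\bibitem{bargmann} V. Bargmann,
On a Hilbert space of analytic functions and an associated integral transform, Part I,
{\em Comm. Pure Appl. Math.} {\bf 14} (1961), 187--214.

\bibitem{borodin} A. Borodin,
Biorthogonal ensembles,
{\em Nucl. Phys. B} {\bf 536} (1998), 704--732.

\bibitem{bourgade} P. Bourgade and G. Dubach,
The distribution of overlaps between eigenvectors of Ginibre matrices,
{\em Probab. Theory Relat. Fields} {\bf 177} (2020), 397--464; arXiv:1801.01219.

\bibitem{bly} S.-S. Byun, S.-Y. Lee and M. Yang,
Lemniscate ensembles with spectral singularity, arXiv:2107.07221.

\bibitem{chalker1} J. T. Chalker and B. Mehlig,
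Eigenvector statistics in non-Hermitian random matrix ensembles,
{\em Phys. Rev. Lett.} {\bf 81} (1998), 3367--3370.

\bibitem{fyodorov} Y. V. Fyodorov,
On statistics of bi-orthogonal eigenvectors in real and complex Ginibre ensembles:
combining partial Schur decomposition with supersymmetry,
{\em Comm. Math. Phys.} {\bf 363} (2018), 579--603.

\bibitem{ginibre} J. Ginibre,
Statistical ensembles of complex, quaternion, and real matrices,
{\em J. Math. Phys.} {\bf 6} (1965), 440--449.

\bibitem{kanzieper} E. Kanzieper,
Eigenvalue correlations in non-Hermitean symplectic random matrices,
{\em J. Phys. A} {\bf 35} (2002), 6631--6644.

\bibitem{chalker2} B. Mehlig and J. T. Chalker,
Statistical properties of eigenvectors in non-Hermitian Gaussian random matrix ensembles,
{\em J. Math. Phys.} {\bf 41} (2000), 3233--3256.

\bibitem{mehta} M. L. Mehta,
{\em Random Matrices}, 3rd edition, Elsevier, 2004.

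\bibitem{noda1} K. Noda,
Determinantal structure of the conditional expectation of the overlaps for the induced
Ginibre unitary ensemble, arXiv:2310.15362.

\bibitem{noda2} K. Noda,
Determinantal structure of the overlaps for induced spherical unitary ensemble,
arXiv:2312.12690.

\bibitem{tsareas} A. Tsareas,
{\em Determinantal Structure of Conditional Overlaps in the Complex Ginibre Ensemble},
PhD thesis, University of Warwick, 2021.

\bibitem{walters} M. Walters and S. Starr,
A note on mixed matrix moments for the complex Ginibre ensemble,
{\em J. Math. Phys.} {\bf 56} (2015), 013301.

\end{thebibliography}
\end{document}
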